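\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dom}{dom}
\newcommand{\V}{{\mathbf V}}
\newcommand{\Z}{{\mathbf Z}}

\title{Varieties of inverse semigroups with decidable word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely based variety of inverse semigroups has undecidable word problem unless it satisfies one of Sapir's identities $Z_n'=Z_n'x_1x_1^{-1}$, where $Z_n'$ is the $n$th Zimin word without its last letter. This yields a description of the varieties with decidable word problem among the finitely based varieties whose groups are locally finite, in particular among the combinatorial ones. They are precisely the locally finite varieties, and they can be recognized from a basis of identities.

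The only obstruction is a locally finite variety $\Z$ generated by monoids of prefix replacements. We also solve the restricted Burnside problem for finitely based varieties of inverse semigroups and show that $\Z$ is the least inherently nonfinitely based variety of inverse semigroups.
\end{abstract}
\maketitle

\section{Introduction}
A variety has decidable word problem if so does every algebra which is finitely presented in it. To describe such varieties is a central problem of the algorithmic theory of varieties, see the survey by Kharlampovich and Sapir \cite{KS95}. For finitely based varieties of semigroups the answer is due to Sapir \cite{Sap88,Sap91}, up to questions about periodic groups. In particular, a finitely based periodic variety of semigroups whose groups are locally finite has decidable word problem only if it is locally finite. Local finiteness of such a variety is in turn governed by the Zimin words $Z_n$ \cite{Sap87a}.

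Much less is known about varieties of inverse semigroups, whose algorithmic problems are surveyed in \cite{MMS95}. Meakin and Sapir \cite{MS96} proved that the variety of inverse semigroups with abelian covers has undecidable word problem. Margolis, Meakin and Stephen \cite{MMS90} solved the word problem for the free objects of the varieties $x^a=x^{a+b}$ with $b\leq a$. As far as we know, no description has been available even for combinatorial varieties. The semigroup criterion does not carry over: all Zimin words are isoterms for the Brandt monoid $B_2^1$, which nevertheless belongs to a finitely based locally finite variety of inverse semigroups. This was discovered by Sapir \cite{Sap93}, who used the identities
\begin{equation}\label{eq:sapir}
Z_n'=Z_n'x_1x_1^{-1}
\end{equation}
as a sufficient condition for local finiteness and deduced that no finite inverse semigroup is inherently nonfinitely based.

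Our main result is that a finitely based variety which satisfies none of the identities \eqref{eq:sapir} has undecidable word problem (see Theorems \ref{th:presentation} and \ref{th:necessary}). No assumption on its groups is needed. It follows that, for a finitely based variety whose groups are locally finite, decidability of the word problem, local finiteness and the validity of some identity \eqref{eq:sapir} are equivalent, and that these properties can be tested on a basis of identities (see Theorem \ref{th:description}). This is the inverse semigroup counterpart of Sapir's theorem. For varieties which contain infinite finitely generated groups we obtain only the necessary condition. We further solve the restricted Burnside problem for varieties of inverse semigroups (see Theorem \ref{th:restricted}) and describe the inherently nonfinitely based ones (see Theorem \ref{th:infb}). The corresponding results for semigroups are in \cite{Sap91} and \cite{Sap87b}.

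The difficulty is that the identities of the variety are unknown and may add edges to Sch\"utzenberger graphs or identify their vertices. We first show that a variety which satisfies none of \eqref{eq:sapir} contains a concrete variety $\Z$. We then colour a wedge of the square grid so that a path of displacement $\ell$ determines its own position modulo a power of $2$ much larger than $\ell$. Such a graph satisfies all identities of $\Z$ in a prescribed number of variables, whatever further labels it carries. The colouring is produced by a deterministic local rule, so that finitely many relations generate it, together with the computation of a Turing machine. Grid-shaped Sch\"utzenberger graphs were already used in \cite{MS96}. Our colouring is a relative of Robinson's hierarchical tiling \cite{Rob71}, and, as in Kari's deterministic version of that tiling \cite{Kari92}, it uses a signal running along diagonals.

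The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and recalls why \eqref{eq:sapir} implies local finiteness. In Section \ref{sec:Z} we introduce the variety $\Z$. Section \ref{sec:separated} is devoted to the colouring, and Section \ref{sec:undecidable} to the undecidability result. In Section \ref{sec:description} we derive the descriptions of varieties.

Our references are \cite{Law98,Pet84} for inverse semigroups, \cite{BS81} for universal algebra and \cite{Sap14} for combinatorics on words.

\section{Preliminaries}\label{sec:prelim}
\subsection{Varieties and presentations}
Inverse semigroups are algebras of signature $(\cdot,\,^{-1})$. A {\em word} over $A$ is an element of the free semigroup on $A\cup A^{-1}$. We write $u\leq v$ for the relation $u=uu^{-1}v$. By $\V\langle A\mid R\rangle$ we denote the inverse semigroup presented in the variety $\V$ by generators $A$ and relations $R$.

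\begin{definition} (Axiomatic rank)
A variety has {\em finite axiomatic rank} if, for some $n$, it is defined by identities in at most $n$ variables. By $\V^{(n)}$ we denote the variety defined by all the identities of $\V$ in at most $n$ variables.
\end{definition}

Finitely based varieties have finite axiomatic rank, and we prove our results in this greater generality.

We identify $B_2^1$ with the monoid of all partial bijections of $\{0,1\}$ other than the transposition. The following result is due to Kleiman \cite{Kle79} and Reilly \cite{Rei80}, see also \cite[Chapter XII]{Pet84}.

\begin{theorem}\label{th:strict}
If a variety of inverse semigroups does not contain $B_2^1$, then each of its members is a subdirect product of groups and Brandt semigroups.
\end{theorem}

\subsection{Inverse graphs}
Partial maps act on the right. An {\em inverse graph} $\Gamma$ over $A$ is a set of vertices on which every $a\in A$ acts as a partial bijection. We draw an edge labelled by $a$ from $p$ to $p\cdot a$, and traverse it backwards by reading $a^{-1}$. A word $w$ is {\em readable} at $p$ if $p\cdot w$ is defined. The {\em transition semigroup} $T(\Gamma)$ is the inverse semigroup generated by these partial bijections. The relation $u\leq v$ holds in $T(\Gamma)$ if and only if $p\cdot u=p'$ always implies $p\cdot v=p'$.

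Let $S$ be an inverse semigroup generated by $A$ and let $s\in S$. The {\em Sch\"utzenberger graph} of $s$ \cite{Ste90} is the connected inverse graph on the ${\mathcal R}$-class of $s$ in which a word $w$ is readable at $r$ if and only if $rww^{-1}=r$, and then $r\cdot w=rw$. Its transition semigroup is a quotient of $S$.

\subsection{Zimin words and Sapir's identities}
The {\em Zimin words} are defined by $Z_1=x_1$ and $Z_{n+1}=Z_nx_{n+1}Z_n$. Let $\nu(j)$ be the exponent of $2$ in a positive integer $j$. Then $Z_n$ has length $2^n-1$ and its $j$th letter is $x_{\nu(j)+1}$. For $n\geq 2$ we write $Z_n=Z_n'x_1$ and call \eqref{eq:sapir} the {\em $n$th Sapir identity}.

The next statement and the method of its proof go back to Sapir \cite{Sap93}. We include the proof of the form that we need.

\begin{proposition}\label{prop:finite}
Let $S$ be a finitely generated inverse semigroup which satisfies a Sapir identity. If all subgroups of $S$ are locally finite, then $S$ is finite.
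\end{proposition}

\begin{proof}
Suppose that $S$ is infinite and satisfies the $n$th Sapir identity. Call a word over a fixed finite generating set {\em geodesic} if no shorter word has the same value. Factors of geodesic words are geodesic, and there are arbitrarily long geodesic words. Since every non-empty subshift contains a minimal one, there is a uniformly recurrent bi-infinite word $\omega$ all of whose factors are geodesic.

We claim that, for every $m$, there is $N_m$ such that each factor of $\omega$ of length $N_m$ ends with a substitution instance of $Z_m$ in which $x_1$ is replaced by a single letter. We can take $N_1=1$. Choose $M$ so that every factor of length $M$ contains all factors of length at most $N_m$. A factor of length $M+1+N_m$ ends with an instance $z$ of $Z_m$, which also occurs among its first $M$ letters. So it ends with $zyz$ for a non-empty $y$, and the claim follows.

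If $ta$ is a factor of length at least $N_n$ with the last letter $a$, the Sapir identity now gives $t=taa^{-1}$. The same argument applies to $\omega^{-1}$. Hence there is $N$ such that every factor of length at least $N$ is ${\mathcal R}$-related to its prefix of length $N$ and ${\mathcal L}$-related to its suffix of length $N$.

Fix a factor $t$ of length $N$. Some tail of $\omega$ has the form $ty_1ty_2t\cdots$, where the words $y_i$ have bounded length. Since $ty_it\mathrel{\mathcal H}t$, the elements $g_i=ty_itt^{-1}$ belong to the maximal subgroup at $tt^{-1}$. There are finitely many of them, so they generate a finite group. Therefore the words
$$ty_1t\cdots y_kt=g_1\cdots g_kt,\quad k\geq 1,$$
take only finitely many values. This is impossible, as they are geodesic and have different lengths.
\end{proof}

\section{The variety $\Z$}\label{sec:Z}
\subsection{Monoids of prefix replacements}
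\begin{definition} (The monoids $D_m$ and the variety $\Z$)
A {\em prefix replacement} is a partial bijection of $\{0,1\}^m$ of the form $\alpha\gamma\mapsto\beta\gamma$, where $\alpha,\beta$ are fixed binary strings of the same length $k$, $0\leq k\leq m$, and $\gamma$ runs through $\{0,1\}^{m-k}$. Let $D_m$ be the set of all restrictions of prefix replacements to arbitrary subsets of their domains. By $\Z$ we denote the variety generated by all $D_m$, $m\geq 1$.
\end{definition}

The product of two prefix replacements is a prefix replacement or is empty, so $D_m$ is an inverse monoid. Each of its elements is idempotent or has empty square. Thus $\Z$ satisfies $x^2=x^3$. Appending $0$ to all strings embeds $D_m$ into $D_{m+1}$.

\begin{proposition}\label{prop:Zlocfin}
An identity in $n$ variables holds in $\Z$ if and only if it holds in $D_{5^n}$. Consequently, $\Z$ is locally finite.
\end{proposition}

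\begin{proof}
Suppose that the identity fails at a point $p$ for the values $f_1,\dots,f_n\in D_m$, where $m>5^n$. It suffices to show that it fails in $D_{m-1}$. We restrict all $f_i$ to the connected component $O$ of $p$ in the graph which they define.

Let $f_i$ be a restriction of $\alpha_i\gamma\mapsto\beta_i\gamma$. The {\em type} of a coordinate $j$ is the $n$-tuple whose $i$th entry is the pair of the $j$th digits of $\alpha_i$ and $\beta_i$ if $j\leq|\alpha_i|$, and is the symbol $*$ otherwise. Two coordinates $j\neq j'$ have the same type. Along any edge, either both these coordinates are unchanged, or they are equal to each other at both ends of the edge. Hence their sum modulo $2$ is constant on $O$. Deleting the coordinate $j'$ is therefore injective on $O$. It turns every $f_i$ into an element of $D_{m-1}$, and the identity still fails.

It follows that the free object of $\Z$ of rank $n$ coincides with that of the variety generated by the finite monoid $D_{5^n}$, and so is finite.
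\end{proof}

\subsection{$\Z$ is the least variety which satisfies no Sapir identity}
We identify $\{0,1\}^n$ with $\{0,\dots,2^n-1\}$, the first digit being the least significant one. Let $P_n$ be the inverse graph on this set in which $x_i$, $1\leq i\leq n$, acts as the prefix replacement
$$1^{i-1}0\gamma\mapsto 0^{i-1}1\gamma.$$
It is a path from $0$ to $2^n-1$ labelled by $Z_n$. Let $P_n^-$ be obtained from $P_n$ by removing its last vertex.

\begin{lemma}\label{lem:path}
If $\V$ satisfies no Sapir identity, then $T(P_n^-)\in\V$ for all $n\geq 2$.
\end{lemma}

\begin{proof}
Groups and Brandt semigroups satisfy the third Sapir identity. Indeed, if $Z_3'=x_1x_2x_1x_3x_1x_2$ is non-zero in a Brandt semigroup, then $x_2x_1\neq 0$, and so $x_2=x_2x_1x_1^{-1}$. By Theorem \ref{th:strict} we have $B_2^1\in\V$. Every $x_i$ acts on $P_n$ coordinatewise by elements of $B_2^1$. Hence $T(P_n)$ is a quotient of an inverse subsemigroup of $(B_2^1)^n$, and belongs to $\V$.

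Let $F$ be the free object of $\V$ on $x_1,\dots,x_n$ and let $\Sigma$ be the Sch\"utzenberger graph of $s=Z_n'$ in $F$. Since $F$ acts on $P_n$ and $s$ is readable at $0$, the assignment $r\mapsto 0\cdot r$ is a label-preserving morphism $\Sigma\to P_n$. Let $r_0=ss^{-1},r_1,\dots,r_{2^n-2}=s$ be the vertices of the path labelled by $Z_n'$ in $\Sigma$. The morphism takes $r_j$ to $j$, so these vertices are distinct.

A letter readable at $r_j$ is readable at $j$. It therefore labels an edge of the same path, unless $r_j=s$ and the letter is $x_1$. In the latter case $s=sx_1x_1^{-1}$, so that $\V$ satisfies the $n$th Sapir identity, contrary to the assumption. As $\Sigma$ is connected, it is isomorphic to $P_n^-$. Thus $T(P_n^-)$ is a quotient of $F$.
\end{proof}

For $c\in\{0,1\}^m$ let $e_c$ be the identity map of $\{0,1\}^m\setminus\{c\}$. Let $D_m^c$ be the inverse semigroup generated by $e_c$ and all prefix replacements.

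\begin{lemma}\label{lem:onepoint}
$D_m^c$ embeds into $T(P_{m+2}^-)$.
\end{lemma}

\begin{proof}
Adding a fixed string coordinatewise modulo $2$ conjugates prefix replacements to prefix replacements, so we can assume that $c=1^m$. We identify a point $p\in\{0,\dots,2^m-1\}$ with the vertex $4p+2$ of $P_{m+2}^-$. Then $c$ is the last vertex, and $x_2^{-1}x_2x_1x_1^{-1}$ acts as $e_c$.

Consider the replacement $\alpha\gamma\mapsto\beta\gamma$, where $\alpha$ and $\beta$ have length $k$ and represent the numbers $a$ and $b$. The word $Z_{k+2}'$ has the letter $x_{k+2}$ at position $2^{k+1}$. Hence it is readable in $P_{m+2}^-$ precisely at the multiples of $2^{k+2}$. If $t_j$ denotes its prefix of length $j$, the word
$$t_{4a+2}^{-1}\,Z_{k+2}'(Z_{k+2}')^{-1}\,t_{4b+2}$$
is readable precisely at the vertices $2^{k+2}l+4a+2$, and takes such a vertex to $2^{k+2}l+4b+2$. This is the given replacement.
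\end{proof}

\begin{theorem}\label{th:Z}
A variety $\V$ of inverse semigroups satisfies no Sapir identity if and only if $\Z\subseteq\V$.
\end{theorem}

\begin{proof}
The $n$th Sapir identity fails in $T(P_n^-)\subseteq D_n$, which proves one implication.

Suppose that $\V$ satisfies no Sapir identity. By Lemmas \ref{lem:path} and \ref{lem:onepoint}, all $D_m^c$ belong to $\V$. Let $u=v$ be an identity of $\V$. Assign to each variable $x$ an element $f_x\in D_m$, which is a restriction of a prefix replacement $g_x$, and suppose that $p\cdot u=p'$. Under the assignment $x\mapsto g_x$ we also have $p\cdot u=p'$, and hence $p\cdot v=p'$.

Assume that the latter path traverses, in some direction, an edge from $c$ to $c\cdot g_x$ labelled by $x$ with $c\notin\dom f_x$. We change the value of this variable $x$ from $g_x$ to $e_cg_x$, which still extends $f_x$. Now $u$ is readable at $p$ and $v$ is not. This is impossible, since all the values lie in $D_m^c$. Thus $p\cdot v=p'$ under the assignment $x\mapsto f_x$. By symmetry, $u=v$ holds in $D_m$.
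\end{proof}

\section{Separated graphs in the plane}\label{sec:separated}
\subsection{Identities of separated graphs}
Let $\Gamma$ be an inverse graph whose vertices are points of ${\mathbb Z}^2$, and suppose that every letter $a$ acts as a restriction of the translation by a vector $\delta(a)$. Then a word $w$ acts as a restriction of the translation by the corresponding signed sum $\delta(w)$. We use the maximum norm on ${\mathbb Z}^2$, and congruences between points are coordinatewise.

\begin{definition} (Separated graphs)
We call $\Gamma$ {\em $n$-separated} if for every word $w$ with $\delta(w)\neq 0$ there is $k$ such that $2^k>2n\|\delta(w)\|$ and any two vertices at which $w$ is readable are congruent modulo $2^k$.
\end{definition}

Every subgraph of an $n$-separated graph is $n$-separated.

\begin{proposition}\label{prop:separated}
If $\Gamma$ is $n$-separated, then $T(\Gamma)\in\Z^{(n)}$.
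\end{proposition}

\begin{proof}
Let $f_1,\dots,f_n\in T(\Gamma)$. Each $f_i$ is a restriction of the translation by some $\delta_i$, and its domain lies in a class $p_i+2^{k_i}{\mathbb Z}^2$ with $2^{k_i}>2n\|\delta_i\|$. Here we take $k_i=0$ if $\delta_i=0$. A {\em $k$-square} is a translate of $\{0,\dots,2^k-1\}^2$ by an element of $2^k{\mathbb Z}^2$.

Let $K=\max k_i$ and choose $s\in\{0,\dots,2^K-1\}^2$ uniformly at random. The probability that $p_i+s$ and $p_i+s+\delta_i$ lie in different $k_i$-squares is at most $2\|\delta_i\|/2^{k_i}<1/n$. So for some $s$ this happens for no $i$. After translating $\Gamma$ by $s$, every $f_i$ moves each point of its domain within its $k_i$-square.

Let $u=v$ be an identity of $\Z$ in $x_1,\dots,x_n$ and suppose that $p\cdot u=p'$ under the assignment $x_i\mapsto f_i$. Let $\Omega$ be the finite set of points visited by this path, and let $f_i'$ be the part of $f_i$ whose domain and range lie in $\Omega$. After a further translation by an element of $2^K{\mathbb Z}^2$, we have $\Omega\subseteq\{0,\dots,2^M-1\}^2$ for some $M>K$.

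We encode a point of this square by interleaving the binary digits of its two coordinates, starting from the least significant ones. All the points of $\dom f_i'$ have the same first $2k_i$ digits, so do their images, and $f_i'$ does not change the other digits. Hence $f_i'\in D_{2M}$. Therefore $p\cdot v=p'$ under the assignment $x_i\mapsto f_i'$, and all the more under $x_i\mapsto f_i$. The statement follows by symmetry.
\end{proof}

\subsection{A colouring of a wedge}
From now on we fix $n\geq 1$ and a number $q=2^c\geq 8n$. Let
$$W=\{(i,j)\in{\mathbb Z}^2\colon 1\leq i\leq j\}.$$
The first coordinate numbers the columns and the second one the rows. We denote by $o(m)=m/2^{\nu(m)}$ the odd part of $m$ and put
$$
\lambda(i,j)=\Big\lfloor\frac{j}{2^{\nu(i)}}\Big\rfloor,\qquad
\mu(i,j)=\Big\lfloor\frac{i}{2^{\nu(j)}}\Big\rfloor,\qquad
\varepsilon(i,j)=\Big\lfloor\frac{i}{2^{\nu(j-i)}}\Big\rfloor \bmod 2,
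$$
with the convention that $\varepsilon(i,i)=0$.

\begin{definition} (Colours)
The {\em colour} of $(i,j)\in W$ consists of the truth values of the statements $i=1$ and $i=j$, the bit $\varepsilon(i,j)$, and the residues modulo $q$ of the numbers
$$i,\quad j,\quad o(i),\quad o(j),\quad o(i+j),\quad \lambda(i,j),\quad \mu(i,j).$$
\end{definition}

There are finitely many colours. A {\em grid path} is a sequence of points of $W$ in which consecutive points differ by a horizontal or vertical unit vector.

\begin{lemma}\label{lem:congruent}
For every $\ell\geq 1$ there is $k$ with $2^k>2n\ell$ and the following property. Let $\pi$ be a grid path whose ends are at distance $\ell$. If its translate $\pi+t$ lies in $W$ and the corresponding points of the two paths have the same colours, then $t\equiv 0\pmod{2^k}$.
\end{lemma}

\begin{proof}
Let $m\geq 0$ be the largest integer with $2^{m+1}\leq\ell+1$, and put $k=c+m$. Then $2^k>2^{c-2}\ell\geq 2n\ell$. The path $\pi$ meets $\ell+1$ consecutive columns or $\ell+1$ consecutive rows. We treat the first case. The second one is the same, with $o(j)$ and $\mu$ in place of $o(i)$ and $\lambda$.

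We show by induction that $t\equiv 0\pmod{2^{c+r}}$ for $0\leq r\leq m$. For $r=0$ this is recorded in the colours. Let $r\geq 1$. Since $2^{r+1}\leq\ell+1$, there is a point $(i,j)$ of $\pi$ with $\nu(i)=r$. Put $(i',j')=(i,j)+t$. By the induction hypothesis $t\equiv 0\pmod{2^{r+1}}$, so that $\nu(i')=r$ and $j\equiv j'\pmod{2^r}$. Equality of the colours gives
$$i/2^r\equiv i'/2^r \quad\text{and}\quad \lfloor j/2^r\rfloor\equiv\lfloor j'/2^r\rfloor\pmod{2^c}.$$
Hence $i\equiv i'$ and $j\equiv j'$ modulo $2^{c+r}$, as required.
\end{proof}

We divide the points $p=(i,j)\in W$ with $j\geq 3$ into four types, and attach to each of them a grid path $\pi(p)$ as follows.
\begin{equation}\label{eq:types}
\begin{array}{lll}
\text{(a)} & i=1\colon & (1,j-1),\ (2,j-1);\\
\text{(b)} & 1<i<j-1\colon & (i-1,j),\ (i-1,j-1),\ (i,j-1),\ (i+1,j-1);\\
\text{(c)} & i=j-1\colon & (i-1,j),\ (i-1,j-1),\ (i,j-1);\\
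\text{(d)} & i=j\colon & (i-1,j-1),\ (i-1,j).
\end{array}
\end{equation}
If $W$ is ordered row by row, and from left to right within each row, then all the points of $\pi(p)$ precede $p$.

\begin{lemma}\label{lem:local}
The colour of $p$ is determined by the type of $p$ and the colours of the points of $\pi(p)$.
\end{lemma}

\begin{proof}
The two truth values and the residues of $i$ and $j$ are clearly determined. The residue of $o(j)$ is recorded at $(i-1,j)$ if $i>1$. If $i=1$, it is recorded at $(1,j-1)$ as the odd part of the sum of the coordinates. For type (d) we have
$$o(i)=o(i+j)=\lambda(p)=\mu(p)=o(j),\qquad \varepsilon(p)=0,$$
and we are done.

Let $i<j$. The residue of $o(i)$ is recorded at $(i,j-1)$. That of $o(i+j)$ is recorded at $(i+1,j-1)$ for types (a) and (b), while for type (c) the number $i+j$ is odd and equals $o(i+j)$. Put
$$\lambda^-=\lambda(i,j-1),\qquad\mu^-=\mu(i-1,j),\qquad\varepsilon^-=\varepsilon(i-1,j-1),$$
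where $\mu^-=\varepsilon^-=0$ if $i=1$, in agreement with the defining formulas. The bit $\varepsilon^-$ and the residues of $\lambda^-$ and $\mu^-$ are known. Writing $[\,\cdot\,]$ for the truth value, we have
$$
\lambda(p)=\lambda^-+[\nu(j)\geq\nu(i)],\qquad
\mu(p)=\mu^-+[\nu(i)\geq\nu(j)],
$$
$$
\varepsilon(p)\equiv\varepsilon^-+[\nu(i)\neq\nu(j)]\pmod 2.
$$
The last formula holds because $2^{\nu(j-i)}$ divides $i$ if and only if $\nu(i)\neq\nu(j)$. It thus remains to compare $\nu(i)$ with $\nu(j)$.

If $\nu(j)\geq\nu(i)$, then $\lambda^-=j/2^{\nu(i)}-1$, which is even if and only if $\nu(j)=\nu(i)$. Similarly, if $\nu(i)\geq\nu(j)$, then $\mu^-$ is even if and only if $\nu(i)=\nu(j)$. It follows that $\nu(i)=\nu(j)$ holds precisely when both $\lambda^-$ and $\mu^-$ are even. In the remaining case $\varepsilon(p)=1-\varepsilon^-$ and $\nu(j-i)=\min(\nu(i),\nu(j))$. Then $\nu(i)<\nu(j)$ if and only if $\varepsilon(p)=1$.
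\end{proof}

\section{The word problem in varieties containing $\Z^{(n)}$ is undecidable}\label{sec:undecidable}
\subsection{The graphs $\Gamma_w$}
Fix a deterministic Turing machine ${\mathcal M}$ whose set of halting inputs is not recursive. Its tape has cells $1,2,\dots$, and its head starts at the first cell and never leaves the tape. We agree that a halting configuration is repeated forever. For an input $w$, let $\tau_w(i,t)$ be the content of the cell $i$ at time $t\geq 0$, including the state if the head is there. Then $\tau_w(i,t+1)$ is a function of the contents at time $t$ of the cell $i$ and its neighbours.

Put $N(w)=|w|+2$. At time $t$ the cells $i\geq N(w)+t$ are blank and do not carry the head. Let
$$W_w=\{(i,j)\in W\colon j\geq N(w)\}.$$
The {\em full colour} of $(i,j)\in W_w$ is the pair formed by its colour and $\tau_w(i,j-N(w))$.

The alphabet $A$ consists of a letter $h$ and all triples $(d,\kappa,\kappa')$, where $d\in\{(1,0),(0,1)\}$ and $\kappa,\kappa'$ are pairs formed by a colour and a cell content. It is finite and does not depend on $w$.

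\begin{definition} (The graph $\Gamma_w$)
The inverse graph $\Gamma_w$ over $A$ has the vertex set $W_w$. Whenever $p,p+d\in W_w$, where $d\in\{(1,0),(0,1)\}$, there is an edge from $p$ to $p+d$ labelled by $(d,\kappa,\kappa')$, where $\kappa$ and $\kappa'$ are the full colours of $p$ and $p+d$. The letter $h$ acts as the identity map if ${\mathcal M}$ halts on $w$, and as the empty map otherwise.
\end{definition}

Let $T_n$ be the transition semigroup of the disjoint union of all $\Gamma_w$.

\begin{lemma}\label{lem:model}
Every $\Gamma_w$ is $n$-separated, and $T_n\in\Z^{(n)}$.
\end{lemma}

\begin{proof}
We have $\delta(d,\kappa,\kappa')=d$ and $\delta(h)=0$. Suppose that a word $u$ with $\delta(u)\neq 0$ is readable at two vertices. Once the loops are omitted, the two paths are grid paths which are translates of each other. Their corresponding points have the same colours, since these are recorded in the labels. So the first claim follows from Lemma \ref{lem:congruent}. The second one follows from Proposition \ref{prop:separated}, as $T_n$ embeds into the direct product of all $T(\Gamma_w)$.
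\end{proof}

Let $p=(i,j)\in W_w$ with $j>N(w)$. We denote by $u(p)$ the label of the path $\pi(p)$ of \eqref{eq:types}. By $v(p)$ we denote the label of the following path, according to the type of $p$:
$$
\begin{array}{ll}
\text{(a)} & (1,j-1),\ p,\ (1,j-1),\ (2,j-1);\\
\text{(b)} & (i-1,j),\ p,\ (i,j-1),\ (i+1,j-1);\\
\text{(c)} & (i-1,j),\ p,\ (i,j-1);\\
\text{(d)} & (i-1,j-1),\ (i-1,j),\ p,\ (i-1,j).
\end{array}
$$
This path has the same ends as $\pi(p)$ and contains all the edges joining $p$ to the preceding vertices.

\begin{lemma}\label{lem:relation}
The relation $u(p)\leq v(p)$ holds in $T_n$.
\end{lemma}

\begin{proof}
Suppose that $u(p)$ labels a path in some $\Gamma_{w'}$. This path is a translate of $\pi(p)$ with the same full colours. Since colours show which points lie in the first column or on the diagonal, the path equals $\pi(p')$ for a vertex $p'$ of $\Gamma_{w'}$ which has the same type as $p$ and is not in the lowest row.

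By Lemma \ref{lem:local}, the points $p$ and $p'$ have the same colour. They also carry the same cell content. For type (d) it is blank. For the other types it is determined by the cell contents along $\pi(p)$, the missing right neighbour for type (c) being blank. Hence $v(p')=v(p)$, and this word labels a path with the same ends as $\pi(p')$.
\end{proof}

\subsection{The presentation}
Let $R$ be the set of all relations $u=v$ over $A$ which hold in $T_n$ and in which both sides have length at most $9$. This is a finite set. It contains:
\begin{itemize}
\item[(R1)] all the relations $u(p)\leq v(p)$, by Lemma \ref{lem:relation};
\item[(R2)] the relations $h^2=h$ and $ah=ha$ for all $a\in A$;
\item[(R3)] the relations $ah=a$ for all $a=(d,\kappa,\kappa')$ such that $\kappa'$ contains a halting state.
\end{itemize}
Let $s_w$ be the label of the lowest row of $\Gamma_w$, read from left to right. This word can be computed from $w$.

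\begin{proposition}\label{prop:halting}
If ${\mathcal M}$ halts on $w$, then $s_w=s_wh$ in every inverse semigroup $S$ which is generated by $A$ and satisfies $R$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the Sch\"utzenberger graph of $s_w$ in $S$. We construct a map $\varphi\colon W_w\to\Sigma$ which preserves all the edges of $\Gamma_w$ not labelled by $h$. The lowest row is mapped onto the path from $s_ws_w^{-1}$ to $s_w$ labelled by $s_w$.

Suppose that $\varphi$ is defined on the vertices preceding $p$ and preserves the edges between them. Then $\varphi(\pi(p))$ is a path labelled by $u(p)$. By (R1), there is a path in $\Sigma$ with the same ends labelled by $v(p)$. We let $\varphi(p)$ be its vertex at the position occupied by $p$ in the definition of $v(p)$. Since letters act as partial bijections, its other vertices are the images of the corresponding vertices of $\Gamma_w$. Thus $\varphi$ also preserves the edges joining $p$ to the preceding vertices, which completes the induction.

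As ${\mathcal M}$ halts on $w$, some edge of $\Gamma_w$ is labelled by a letter $a$ as in (R3). Let $t$ be the label of a grid path in $\Gamma_w$ which starts at the right end of the lowest row and finishes with this edge. Then $t$ is readable in $\Sigma$ at $s_w$, so that $s_w=s_wtt^{-1}$. By (R3) we have $t=th$, and by (R2) the element $h$ is a central idempotent. Therefore
$$s_w=s_wtht^{-1}=s_wtt^{-1}h=s_wh.\qedhere$$
\end{proof}

\begin{theorem}\label{th:presentation}
Let $\V$ be a variety of inverse semigroups which contains $T_n$, for example, any variety containing $\Z^{(n)}$. Then $\V\langle A\mid R\rangle$ has undecidable word problem.
\end{theorem}

\begin{proof}
If ${\mathcal M}$ halts on $w$, then $s_w=s_wh$ in $\V\langle A\mid R\rangle$ by Proposition \ref{prop:halting}. Otherwise, $s_w$ is readable in $\Gamma_w$ and $s_wh$ is not. Then these words are different in $T_n$, which is a quotient of $\V\langle A\mid R\rangle$. We have reduced the halting problem of ${\mathcal M}$ to the word problem.
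\end{proof}

\begin{remark}
A word in which every variable has zero exponent sum takes only idempotent values in $T_n$, because it acts by the zero translation. So $T_n$ belongs to the variety of inverse semigroups with abelian covers, and Theorem \ref{th:presentation} includes the undecidability of the word problem in that variety \cite{MS96}.
\end{remark}

\section{Descriptions of varieties}\label{sec:description}
\subsection{The word problem and local finiteness}
\begin{theorem}\label{th:necessary}
Let $\V$ be a variety of inverse semigroups of finite axiomatic rank. If $\V$ has decidable word problem, then it satisfies a Sapir identity.
\end{theorem}

\begin{proof}
Let $\V$ be defined by identities in at most $n$ variables, and suppose that it satisfies no Sapir identity. By Theorem \ref{th:Z} these identities hold in $\Z$, so that $\Z^{(n)}\subseteq\V$. It remains to apply Theorem \ref{th:presentation}.
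\end{proof}

For instance, the word problem is undecidable in every finitely based variety containing the bicyclic monoid, which satisfies no Sapir identity. It is also undecidable in all the varieties $x^a=x^{a+b}$ with $a\geq 2$ and $b\geq 1$, since they contain $\Z$.

\begin{theorem}\label{th:description}
Let $\V$ be a variety of inverse semigroups of finite axiomatic rank whose groups are locally finite. The following statements are equivalent:
\begin{enumerate}
\item $\V$ has decidable word problem.
\item $\V$ satisfies a Sapir identity.
\item $\V$ is locally finite.
\item $\V$ does not contain $\Z$.
\end{enumerate}
If $\V$ is defined by a set $\Phi$ of identities in at most $n$ variables, these statements hold if and only if some identity of $\Phi$ fails in the finite monoid $D_{5^n}$. In particular, they can be decided from a finite basis of $\V$.
\end{theorem}

\begin{proof}
Theorem \ref{th:necessary} shows that (1) implies (2), and Proposition \ref{prop:finite} that (2) implies (3). If (3) holds, the finitely presented members of $\V$ are finite, which gives (1). Statements (2) and (4) are equivalent by Theorem \ref{th:Z}. The last claim follows from Proposition \ref{prop:Zlocfin}.
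\end{proof}

\begin{remark}
The assumption on groups cannot be omitted, as the variety of all groups satisfies every Sapir identity. Note that a group which is finitely presented in the variety of groups of $\V$ is finitely presented in $\V$: one adds the relations $aa^{-1}=b^{-1}b$ for all generators $a,b$. So a periodic variety of finite axiomatic rank with decidable word problem is locally finite, unless its groups form a periodic variety which has decidable word problem and is not locally finite. We know of no finitely based variety of groups of this kind. We do not determine which non-periodic varieties satisfying a Sapir identity have decidable word problem.
\end{remark}

\subsection{The restricted Burnside problem}
We use the solution of the restricted Burnside problem for groups \cite{Zel90,Zel91} in the following form: a finitely generated residually finite group of finite exponent is finite.

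\begin{theorem}\label{th:restricted}
Let $\V$ be a variety of inverse semigroups of finite axiomatic rank. The following statements are equivalent:
\begin{enumerate}
\item For every $d$, the orders of the finite $d$-generated members of $\V$ are bounded.
\item $\V$ contains neither the infinite cyclic group nor $\Z$.
\end{enumerate}
These statements can be decided from a finite basis of $\V$.
\end{theorem}

\begin{proof}
If $\V$ contains the infinite cyclic group, it contains all finite cyclic groups. If $\Z\subseteq\V$, then $\Z^{(n)}\subseteq\V$ for some $n$. A graph $\Gamma_w$ has arbitrarily large finite connected subgraphs $\Gamma$, and they are $n$-separated. By Proposition \ref{prop:separated}, each $T(\Gamma)$ belongs to $\V$. It is finite, is generated by $|A|$ elements, and has at least as many elements as $\Gamma$ has vertices. Thus (1) implies (2).

Suppose that (2) holds. Then the groups of $\V$ have bounded exponent, and $\V$ satisfies a Sapir identity by Theorem \ref{th:Z}. Take all finite members of $\V$, up to isomorphism, together with their generating $d$-tuples. Let $S$ be generated by the corresponding $d$ elements of their direct product. Every subgroup of $S$ is residually finite and has finite exponent, so it is locally finite. By Proposition \ref{prop:finite} the semigroup $S$ is finite. Since it maps onto every finite $d$-generated member of $\V$, we obtain (1).

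Finally, an identity holds in the infinite cyclic group if and only if each variable has the same exponent sum on both sides. Together with Proposition \ref{prop:Zlocfin}, this gives the algorithm.
\end{proof}

\subsection{Inherently nonfinitely based varieties}
A locally finite variety is {\em inherently nonfinitely based} if it is contained in no finitely based locally finite variety.

\begin{theorem}\label{th:infb}
A locally finite variety $\V$ of inverse semigroups is inherently nonfinitely based if and only if it contains $\Z$ or its groups form an inherently nonfinitely based variety of groups. In particular, $\Z$ is inherently nonfinitely based.
\end{theorem}

\begin{proof}
By Theorems \ref{th:Z} and \ref{th:necessary}, a finitely based variety containing $\Z$ has undecidable word problem, and so is not locally finite. Furthermore, the groups of a finitely based locally finite variety form a finitely based locally finite variety of groups. This proves that each of the two conditions is sufficient. It applies to $\Z$ itself by Proposition \ref{prop:Zlocfin}.

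Suppose that neither condition holds. Then $\V$ satisfies a Sapir identity, and its groups lie in a finitely based locally finite variety ${\mathbf U}$ of groups. Let $r$ be at least the number of variables in this identity and in a finite basis of ${\mathbf U}$. Since $\V$ is locally finite, $\V^{(r)}$ is finitely based by Birkhoff's theorem (see \cite[Chapter V, \S 4]{BS81}). It satisfies the Sapir identity and its groups lie in ${\mathbf U}$. By Proposition \ref{prop:finite} it is locally finite, so $\V$ is not inherently nonfinitely based.
\end{proof}

The recent preprint \cite{Gr26} proves that no variety of groups is inherently nonfinitely based. We use this result only for the following statement.

\begin{corollary}
A locally finite variety of inverse semigroups is inherently nonfinitely based if and only if it contains $\Z$.
\end{corollary}

\end{document}
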